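\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gd}{\mathfrak{d}}
\newcommand{\gf}{\mathfrak{f}}
\newcommand{\Ok}{E(k)_+}

\begin{document}

\title{Shintani cones of optimal total index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a true fundamental domain for the action of the totally positive units of an arbitrary number field $k$, built of explicit simplicial cones with generators in any prescribed ideal. If $k$ has degree $n$ and absolute discriminant $D$, these domains express $\zeta_k$ as a sum of
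$O_n\big(\sqrt D\sum_{\Nm\gb\le\sqrt D}\Nm\gb^{-1}\big)=O_n(\sqrt D\log^nD)$
Shintani zeta functions, whereas the number of terms produced by the known signed domains grows exponentially with a power of the regulator. Our bound is optimal up to a constant for every totally real field, even among signed domains, and for every number field among signed domains with uniformly acute cones. At the cost of a factor $D^\epsilon$, all the cones can be made unimodular.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In 1976 Shintani \cite{Sh1} used a decomposition into cones to turn each partial zeta function of a totally real field into a finite sum of multiple Hurwitz series. He afterwards did the same for all number fields \cite{Sh2}. This paper asks how long that finite sum has to be.

To state the question, fix a number field $k$ of degree $n\ge2$, with $r_1$ real and $r_2$ complex places. Write $r=r_1+r_2-1$ for its unit rank, $D$ for the absolute value of its discriminant, $\gd$ for its different and $\Reg$ for its regulator. Regard $k$ as a subset of $k_\R:=\C^{r_2}\times\R^{r_1}$, extend the norm $\Nm$ and the trace $\Tr$ to $k_\R$, and put
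$$G:=(\C^*)^{r_2}\times\R_+^{r_1},\qquad \Ok:=E(k)\cap G,$$
where $E(k)$ is the unit group and $\R_+:=(0,\infty)$. By a \emph{cone} we mean a set
$$C=\R_0v_0+\dots+\R_{n-1}v_{n-1},$$
where the generators $v_t\in k$ are linearly independent, each $\R_t$ is $[0,\infty)$ or $(0,\infty)$, $0\notin C$, and $\overline C\smallsetminus\{0\}\subset G$. Let $V\subset\Ok$ have finite index. A finite family $\mathcal D=\{(C_i,w_i)\}$ of cones and signs is a \emph{signed fundamental domain} for $V$ if
\begin{equation}\label{signed}
\sum_i w_i\,\mathrm{Card}(C_i\cap V\cdot x)=1\qquad(x\in G).
\end{equation}
It is a \emph{true} fundamental domain if all $w_i=+1$.

Shintani's theorem asserts the existence of a true domain without describing it. For totally real fields, Colmez \cite{Co1} found explicit cones for certain special subgroups $V$. D\'iaz y D\'iaz and Friedman \cite{DF}, and Charollois, Dasgupta and Greenberg \cite{CDG}, showed that Colmez's cones work for every $V$ once signs are allowed (see also \cite{Co2}). Espinoza \cite{Es} then constructed a signed domain with at most $3\,(n-1)!$ cones when $r_2=1$ and $n\ge3$. Espinoza and Friedman \cite{EF} obtained one with at most $3^{r_2}(n-1)!$ cones whenever $r_1>0$, and Capu\~nay \cite{Ca} gave an algorithm that extracts a true domain from it. Totally complex quartic fields are treated in \cite{CEF}.

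The length of Shintani's formula, however, is not the number of cones. If we sum over a coset of a fractional ideal $M$, a cone with generators in $M$ contributes
$$\ind_M(C):=[M:\Z v_0+\dots+\Z v_{n-1}]$$
series, one for each point of the coset in a fundamental parallelepiped \cite[Corollary 3]{Es}. Thus the length is the \emph{total index}
$$\Ind_M(\mathcal D):=\sum_i\ind_M(C_i).$$
It is also the number of ``discrete cones'' that must be handled when $p$-adic $L$-functions are computed by this method \cite{Ro}. We will see that the total index of the domains of \cite{DF} and \cite{Es} (the latter with parameter $N\ge4$) is at least of order $D^{-1}\exp(c\,\Reg^{1/r})$, where $c=c(n)>0$. For quadratic fields, continued fractions give far shorter formulas \cite{Za}.

The aim of this work is to do as well in every degree and signature. We construct a true domain whose total index is bounded, up to a constant depending on $n$, by $[E(k):V]\,Z(M)$, where
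\begin{equation}\label{Z}
Z(M):=\sum_{\substack{\gb\sim M\gd\\ \Nm\gb\le\sqrt D}}\frac{\sqrt D}{\Nm\gb},
\qquad\qquad
Z(k):=\sum_{\Nm\gb\le\sqrt D}\frac{\sqrt D}{\Nm\gb}.
\end{equation}
Here $\gb$ runs over nonzero integral ideals, and $\sim$ means equality in the ordinary class group. Since $\zeta_k$ is dominated coefficientwise by $\zeta_\Q^n$,
$$\sqrt D\le Z(k)\le\sqrt D\,(1+\log\sqrt D)^n .$$
We also prove matching lower bounds. Compared with the theorems of \cite{Es} and \cite{EF}, ours has no signs and no restriction on the signature, and it has a polynomial number of terms. The number of cones now grows with the regulator, and we show that such growth is forced.

There are two obstructions. The first is that $G$ is not convex when $r_2>0$, so the convex hull of $M\cap G$, which underlies continued fractions, gives no decomposition. The second is that the generators must be small elements of $M$ and yet point in almost exactly prescribed directions. The following points outline our solution.

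\begin{enumerate}[\bf 1.]
\item We triangulate the torus $G/\R_+V$ by small copies of Colmez's simplices. Their size and thickness are controlled in terms of $n$ alone.
\item We replace each vertex by a point of $M$ in nearly the same direction. The size of this point is governed by the shortest vector of a dual lattice, which varies along the torus.
\item As in \cite{DF} and \cite{Es}, we obtain a map of degree one between tori. Here all local degrees are positive, so the map is a homeomorphism.
\item The total index is bounded by an integral over the torus, which we evaluate by Hecke's unfolding. The same integral gives the lower bound.
\end{enumerate}

Throughout, the constants implied by $\ll$, $\gg$ and $\asymp$ depend only on $n$ and on any parameters shown as subscripts.

\section{The fundamental domain}

Give $k_\R$ the inner product $\Tr(x\overline y)$, with associated norm $|x|$, and put $\|x\|:=\max_j|x^{(j)}|$. Then $\|x\|\le|x|$ and $|xy|\le\|x\|\,|y|$. Volumes and determinants refer to this Euclidean structure, so a fractional ideal $M$ has $\covol(M)=\Nm M\sqrt D$. Put $d:=n-1$ and
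$$H:=\{u\in k_\R\mid\Tr u=0\},\qquad G^1:=\{a\in G\mid\Nm a=1\}.$$
The componentwise exponential $u\mapsto e^u$ is a covering homomorphism $H\to G^1$. We give $G^1$ the Haar measure $da$ that corresponds locally to Lebesgue measure on $H$.

Fix a fractional ideal $M$ and a subgroup $V\subset\Ok$ of finite index, which may contain roots of unity. By Dirichlet's theorem,
$$\Lambda:=\{u\in H\mid e^u\in V\}$$
is a lattice of rank $d$. Since the number of roots of unity in $k$ is bounded in terms of $n$,
\begin{equation}\label{volume}
\covol(\Lambda)=\vol(G^1/V)\asymp[E(k):V]\,\Reg .
\end{equation}
Finally, let $M^\vee:=(M\gd)^{-1}=\{\xi\in k\mid\Tr(\xi M)\subset\Z\}$ and
\begin{equation}\label{delta}
\delta(a)=\delta_M(a):=\min\{|a\xi|\ \big|\ \xi\in M^\vee,\ \xi\ne0\}\qquad(a\in G^1).
\end{equation}
This function is $V$-invariant.

\subsection{The five-step algorithm}

Put $\eta:=2^{-n^2}n^{-3}$.

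\begin{enumerate}[\bf 1.]
\item Choose a basis $u_1,\dots,u_d$ of $\Lambda$ with $\prod_i|u_i|\le2^{d(d-1)/4}\covol(\Lambda)$. Any reduced basis in the sense of \cite{LLL} will do.

\item Put $m_i:=\lceil|u_i|/\eta\rceil$, $\ b_i:=u_i/m_i$, and $\Lambda':=\sum_i\Z b_i$. Then
$$\mathcal P:=\Big\{\sum_ij_ib_i\ \Big|\ j_i\in\Z,\ 0\le j_i<m_i\Big\}$$
is a set of representatives for $\Lambda'/\Lambda$.

\item For $p\in\Lambda'$ put $\ell_p:=n\,\eta^{-2}\delta(e^p)^{-1}$. For each $p\in\mathcal P$ choose $v_p\in M$ with
\begin{equation}\label{round}
\big|\ell_p^{-1}e^{-p}v_p-1\big|\le\eta^2,
\end{equation}
and extend the choice to $\Lambda'$ by $v_{p+u}:=e^uv_p$ for $u\in\Lambda$.

\item For $\mu=(p,\sigma)\in\mathcal P\times S_d$, where $S_d$ is the symmetric group, put
$$p_{t,\mu}:=p+b_{\sigma(1)}+\dots+b_{\sigma(t)},\qquad v_{t,\mu}:=v_{p_{t,\mu}}\qquad(0\le t\le d).$$

\item Define
\begin{equation}\label{cones}
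\begin{aligned}
C_\mu&:=\R_{0,\mu}v_{0,\mu}+\dots+\R_{d,\mu}v_{d,\mu},\\
\R_{t,\mu}&:=\begin{cases}(0,\infty)&\text{if $t=0$, or if $0<t<d$ and $\sigma(t)>\sigma(t+1)$},\\ [0,\infty)&\text{otherwise.}\end{cases}
\end{aligned}
\end{equation}
\end{enumerate}

\noindent\emph{Some remarks}. The third step relies on the transference theorem \cite{Ban}: if $L$ is a Euclidean lattice of rank at most $n$, and $\lambda_1(L^*)$ is the length of a shortest nonzero vector of its dual, then
\begin{equation}\label{transfer}
\text{the covering radius of $L$ is at most }\ \frac{n}{2\lambda_1(L^*)}.
\end{equation}
The dual of $e^{-p}M$ is the complex conjugate of $e^pM^\vee$. Hence $e^{-p}M$ has a point within $\ell_p\eta^2/2$ of $\ell_p\cdot1$, which gives \eqref{round}. By $V$-invariance, \eqref{round} then holds for all $p\in\Lambda'$. The rule for boundary faces in the fifth step is combinatorial, so it needs no real place. We have made no effort to optimize $\eta$.

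The \emph{aperture} of a cone is the least $\theta\ge0$ such that, at each complex place, its generators lie in a closed sector of angle $\theta$. It is $0$ if $k$ is totally real, and it is always less than $\pi$ because $\overline C\smallsetminus\{0\}\subset G$. A cone is \emph{unimodular} if $\ind_M(C)=1$. A family of closed simplicial cones \emph{forms a fan} if any two of them meet in a common face.

\begin{theorem}\label{Main}
Let $k$ be any number field of degree $n\ge2$, let $V\subset\Ok$ have finite index, and let $M$ be a fractional ideal of $k$.
\begin{enumerate}[$(i)$]
\item The sets $C_\mu$ defined in \eqref{cones} are cones with generators in $M$ and aperture less than $1/10$. They give a true fundamental domain for the action of $V$ on $G$, and
$$\sum_\mu\ind_M(C_\mu)\ \ll\ [E(k):V]\,Z(M).$$
\item For every $\epsilon>0$, this domain is a disjoint union of
$$\ll_\epsilon\ D^\epsilon\,[E(k):V]\,Z(M)$$
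unimodular cones.
\end{enumerate}
In both cases the $V$-translates of the closures of the cones form a fan.
\end{theorem}

The next theorem shows that signs cannot improve on this.

\begin{theorem}\label{Lower}
Let $k$, $V$ and $M$ be as in Theorem~\ref{Main}.
\begin{enumerate}[$(i)$]
\item Let $\theta<\pi/2$, and let $\beta$ run over $2^{r_1}$ elements of $k^*$ having all possible signs at the real places. For each $\beta$, let $\mathcal D_\beta$ be a signed fundamental domain for $V$ whose cones have generators in $\beta M$ and aperture at most $\theta$. Then
$$\sum_\beta\Ind_{\beta M}(\mathcal D_\beta)\ \gg_\theta\ [E(k):V]\,Z(M).$$
\item Let $\{(C_i,w_i)\}$ be any signed fundamental domain for $V$ with generators in $M$, and let $\theta_i$ be the aperture of $C_i$. Then
$$\sum_i\bigg(\log\frac{D\,\ind_M(C_i)}{\cos(\theta_i/2)}\bigg)^{r}\ \gg\ [E(k):V]\,\Reg .$$
\end{enumerate}
\end{theorem}

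For $r\ge1$, part (ii) shows that a domain with $m$ cones of aperture at most $3\pi/4$ has a cone of index $\gg D^{-1}\exp\big(c\,(\Reg/m)^{1/r}\big)$, where $c=c(n)>0$. This applies to the cones of \cite{DF}, and to those of \cite{Es} for each fixed $N\ge4$, whose aperture is at most $3\pi/N$. It proves the assertions about them made in the Introduction.

\subsection{Corollaries of Theorems \ref{Main} and \ref{Lower}}

Let $\gf$ be a nonzero integral ideal, let $\varphi(\gf)$ be the order of $(\mathcal O_k/\gf)^*$, and let $\ga$ be an integral ideal prime to $\gf$. Write $\zeta_\gf(\overline\ga,s)$ for the partial zeta function of the ray class of $\ga$ modulo $\gf\infty$. Apply the algorithm to
\begin{equation}\label{ray}
V=\{\varepsilon\in\Ok\mid\varepsilon\equiv1\bmod\gf\},\qquad M=\ga^{-1}\gf .
\end{equation}
Let $R_\mu$ be the set of points $\sum_ty_tv_{t,\mu}$ of $1+M$ with $y_t\in[0,1)$ if $0\in\R_{t,\mu}$, and $y_t\in(0,1]$ otherwise.

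\begin{corollary}\label{zeta}
For $\mathrm{Re}(s)>1$,
$$\zeta_\gf(\overline\ga,s)=\Nm\ga^{-s}\sum_\mu\sum_{x\in R_\mu}\ \sum_{j_0,\dots,j_d=0}^\infty\Nm\Big(x+\sum_{t=0}^dj_tv_{t,\mu}\Big)^{-s}.$$
Summed over all ray classes modulo $\gf\infty$, the number of terms $(\mu,x)$ is
$$\ll\ \varphi(\gf)\,Z(k)\ \ll\ \varphi(\gf)\sqrt D\,(\log D)^n .$$
\end{corollary}

\begin{proof}
The integral ideals in $\overline\ga$ are the $x\ga$ with $x\in(1+M)\cap G$ taken modulo $V$. Each point of $(1+M)\cap C_\mu$ is uniquely $x+\sum_tj_tv_{t,\mu}$ with $x\in R_\mu$ and integers $j_t\ge0$, and $\mathrm{Card}(R_\mu)=\ind_M(C_\mu)$. Above each ordinary ideal class lie $2^{r_1}\varphi(\gf)/[E(k):V]$ ray classes. Now apply Theorem~\ref{Main}~(i).
\end{proof}

\begin{corollary}\label{optimal}
For each ray class modulo $\gf\infty$, choose any signed fundamental domain for $V$ with generators in $M$, where $V$ and $M$ are as in \eqref{ray}. Let $\mathcal N$ be the sum of their total indices.
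\begin{enumerate}[$(i)$]
\item If $k$ is totally real, then $\mathcal N\gg\varphi(\gf)Z(k)$. For any $k$, if all apertures are at most $\theta<\pi/2$, then $\mathcal N\gg_\theta\varphi(\gf)Z(k)$.
\item If all apertures are at most $\pi-1/X$, where $X\ge1$, then for every $\epsilon>0$
$$\mathcal N\gg_\epsilon\varphi(\gf)\,D^{1/2-\epsilon}(\log DX)^{-r}.$$
\item For every signature and every $\epsilon>0$ there are infinitely many fields for which $\mathcal N>D^{1/2-\epsilon}$, whatever the apertures.
\end{enumerate}
\end{corollary}

\begin{proof}
Multiplication by an element of $k\cap G$ preserves signed domains, indices and apertures. So the least total index allowed in (i) depends only on the narrow class of $M$. At least $\varphi(\gf)/[E(k):V]$ ray classes lie above each narrow class. Hence (i) follows on summing Theorem~\ref{Lower}~(i) over the ordinary classes, as each narrow class is then counted at most $2^{r_1}$ times.

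In (ii), the $i$-th summand in Theorem~\ref{Lower}~(ii) is $\ll\ind_M(C_i)(\log DX)^r$. Thus $\mathcal N\gg\varphi(\gf)\,h\,\Reg\,(\log DX)^{-r}$, where $h$ is the class number. By the Brauer--Siegel theorem \cite{Br}, $h\,\Reg\gg_\epsilon D^{1/2-\epsilon}$.

Finally, $\mathcal N\ge h$. By \cite{ABC}, in each signature there are infinitely many fields with $h>D^{1/2-\epsilon}$.
\end{proof}

A totally positive integer is \emph{indecomposable} if it is not the sum of two totally positive integers. Kala and Yatsyna \cite{KY} showed that its norm is at most $D$, which leaves $\ll D(\log D)^{n-1}$ possibilities modulo $\Ok$. Our domain halves the exponent of $D$.

\begin{corollary}
A totally real field has $\ll Z(\mathcal O_k)\ll\sqrt D\,(\log D)^n$ indecomposable integers modulo $\Ok$.
\end{corollary}

\begin{proof}
Take $\gf=\ga=\mathcal O_k$. Since $R_\mu\subset G$, an indecomposable integer in $C_\mu$ must lie in $R_\mu$.
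\end{proof}

Two points are not settled here. We do not remove the factor $D^\epsilon$ from Theorem~\ref{Main}~(ii). Also, for a field with a complex place and a large regulator, we do not exclude a much shorter formula that uses cones of aperture extremely close to $\pi$.

\section{Examples}

\subsection{Real quadratic case}
Let $k=\Q(\sqrt{94})$ and $M=\mathcal O_k$. Then $\Ok$ is generated by $\varepsilon=2143295+221064\sqrt{94}$. The domain of \cite{DF} is the single cone generated by $1$ and $\varepsilon$, which has index $221064$. On the other hand,
$$\sqrt{94}=[9;\overline{1,2,3,1,1,5,1,8,1,5,1,1,3,2,1,18}\,],$$
and the totally positive semiconvergents cut this cone into $1+3+1+1+1+1+3+1=12$ unimodular cones. Theorem~\ref{Main} extends this kind of saving, in order of magnitude, to all number fields.

\subsection{Imaginary quadratic case}
Let $k=\Q(\sqrt{-m})$, with $m>1$ squarefree and $m\equiv1,2\bmod4$, and let $M=\mathcal O_k$. The two unimodular cones with generators $\{1,\sqrt{-m}\}$ and $\{\sqrt{-m},-1\}$, each with one boundary ray, form a fundamental domain for $\{\pm1\}$. Their aperture is $\pi/2$. As $\gd$ is principal, $Z(M)\ge\sqrt D$. Hence Theorem~\ref{Lower}~(i) fails for $\theta=\pi/2$.

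\section{Construction of $f$}

\subsection{Domain of $f$}

We begin by showing that the torus $H/\Lambda$ has no short loops.

\begin{lemma}\label{systole}
Every nonzero $u\in\Lambda$ satisfies $\|u\|\ge\log2$.
\end{lemma}

\begin{proof}
If $e^u=1$, then $\|u\|\ge2\pi$. Otherwise $e^u-1$ is a nonzero algebraic integer, so $1\le\|e^u-1\|\le e^{\|u\|}-1$.
\end{proof}

\begin{lemma}\label{thick}
We have $\eta/2\le|b_i|\le\eta$ and $\covol(\Lambda')\ge2^{-d^2}\eta^d$. The coordinates of any $x\in k_\R$ in the basis $\eta\cdot1,b_1,\dots,b_d$ have absolute value at most $2^{d^2}|x|/\eta$.
\end{lemma}

\begin{proof}
The first claim holds because $|u_i|\ge\log2>\eta$. By the first step of the algorithm,
$$\covol(\Lambda')\ge2^{-d(d-1)/4}\prod_i|b_i|\ge2^{-d^2}\eta^d.$$
The vector $1$ is orthogonal to $H$, so the first coordinate of $x$ is at most $|x|/\eta$ in absolute value. By Cramer's rule and Hadamard's inequality, the others are at most $|x|\,\eta^{d-1}/\covol(\Lambda')$.
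\end{proof}

We extend the notation of the fourth and fifth steps to all $\mu=(p,\sigma)\in\Lambda'\times S_d$. Let $\Delta_\mu$ be the set of points $p+\sum_iy_ib_i$ such that
$$1>y_{\sigma(1)}\ge\dots\ge y_{\sigma(d)}\ge0,\qquad y_{\sigma(t)}>y_{\sigma(t+1)}\ \text{ whenever }\ \sigma(t)>\sigma(t+1).$$
Sorting coordinates, with ties broken by their indices, shows that the $\Delta_\mu$ partition $H$. Those with $p\in\mathcal P$ form a fundamental domain for $\Lambda$. The closures $\overline\Delta_\mu$ are the simplices of the standard triangulation of the grid $\Lambda'$. They have diameter at most $d\eta<\frac13\log2$, so by Lemma~\ref{systole} they also triangulate the quotient of $H$ by any subgroup of $\Lambda$.

The vertices of $\overline\Delta_\mu$ are the $p_{t,\mu}$, and the corresponding barycentric coordinates are $1-y_{\sigma(1)},\ y_{\sigma(1)}-y_{\sigma(2)},\ \dots,\ y_{\sigma(d)}$. Therefore
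\begin{equation}\label{bary}
\Delta_\mu=\Big\{\sum_tc_tp_{t,\mu}\ \Big|\ c_t\in\R_{t,\mu},\ \sum_tc_t=1\Big\}.
\end{equation}

\subsection{The piecewise affine map $f$}

Let $f:H\to k_\R$ be the continuous map that is affine on each $\overline\Delta_\mu$ and satisfies $f(p)=v_p/\ell_p$ for $p\in\Lambda'$. By the third step and \eqref{bary},
\begin{equation}\label{equiv}
f(x+u)=e^uf(x)\quad(u\in\Lambda),\qquad\qquad\R_+\cdot f(\Delta_\mu)=C_\mu .
\end{equation}
Let $B:=\{x\in k_\R\mid|x-1|\le n\eta\}$. Since $n\eta\le1/64$, this is a convex subset of $G$.

\begin{proposition}\label{local}
Let $\mu=(p,\sigma)\in\Lambda'\times S_d$. Then the following hold.
\begin{enumerate}[$(i)$]
\item For $x\in\overline\Delta_\mu$, both $f(x)$ and $e^x$ lie in $e^pB$.
\item $\det(v_{0,\mu},\dots,v_{d,\mu})$ is nonzero and has the sign of $\det(1,b_{\sigma(1)},\dots,b_{\sigma(d)})$.
\item $\overline C_\mu\cap\varepsilon\overline C_\mu=\{0\}$ for every $\varepsilon\in V$ with $\varepsilon\ne1$.
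\end{enumerate}
\end{proposition}

\begin{proof}
Put $q_t:=p_{t,\mu}-p$, so that $|q_t|\le d\eta$. For $|q|\le1$ we have $|e^q-1-q|\le|q|^2$ and $\|e^q\|\le3$. Hence \eqref{round} gives
\begin{equation}\label{taylor}
e^{-p}f(p_{t,\mu})=1+q_t+\rho_t,\qquad|\rho_t|\le(d^2+3)\eta^2\le n^2\eta^2 .
\end{equation}
Since $d\eta+n^2\eta^2\le n\eta$, these points lie in $B$. So does $e^{-p}f(x)$, by convexity. Also $|e^{x-p}-1|\le d\eta+d^2\eta^2\le n\eta$. This proves (i).

Multiplication by $e^{-p}$ has determinant $1$, and the $\ell_q$ are positive. By \eqref{taylor} and column operations, the determinant in (ii) is a positive multiple of
$$\det\big(\eta\cdot1+\eta\rho_0,\ b_{\sigma(1)}+\rho_1-\rho_0,\ \dots,\ b_{\sigma(d)}+\rho_d-\rho_{d-1}\big).$$
In the basis $\eta\cdot1,b_{\sigma(1)},\dots,b_{\sigma(d)}$ these columns form a matrix $I+A$. By Lemma~\ref{thick}, every entry of $A$ has absolute value at most $2^{d^2+1}n^2\eta<1/n$. So $I+\lambda A$ is invertible for $0\le\lambda\le1$, and $\det(I+A)>0$. This proves (ii).

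Suppose $\overline C_\mu$ and $\varepsilon\overline C_\mu$ share a nonzero point. By (i), $\varepsilon\in\R_+\cdot z/z'$ with $z,z'\in B$. Let $u$ be the orthogonal projection to $H$ of $\log z-\log z'$, using principal logarithms. Then $|u|\le4n\eta<\log2$, and $\varepsilon=e^u$ because $\Nm\varepsilon=1$. Lemma~\ref{systole} gives $\varepsilon=1$.
\end{proof}

By (i) and (ii), each $C_\mu$ is a cone, and its aperture is at most $2\arcsin(1/64)<1/10$.

\section{Proof of Theorem~\ref{Main}}

\subsection{Degree computations}

Colmez \cite{Co1} observed that cones with coherent orientations give a true domain, and \cite{DF} explained this by degree theory. We need the following form of that principle. For the properties of degrees used in its proof, see \cite[VIII.4]{Do}.

\begin{lemma}\label{homeo}
Let $F:X\to Y$ be a continuous map of degree $1$ between closed connected oriented manifolds of dimension $m\ge1$, with $X$ triangulated. Suppose that $F$ is injective on each closed $m$-simplex and preserves orientation on its interior, and that the image of the $(m-1)$-skeleton is nowhere dense. Then $F$ is a homeomorphism.
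\end{lemma}

\begin{proof}
The fibres of $F$ are finite. So $F$ has a local degree at every point, and the local degrees along each fibre add up to $1$. Let $x\in X$, and let $U$ be an open neighborhood of $x$ whose closure contains no other point of its fibre. For all $y$ near $F(x)$, the local degree at $x$ is the sum of the local degrees at the points of $U\cap F^{-1}(y)$. Now $x$ is in the closure of an open $m$-simplex, on which $F$ is an open map. Hence we can choose such a $y$ in $F(U)$ and off the image of the $(m-1)$-skeleton. The sum is then nonempty and all its terms are $+1$. Thus every local degree is positive, and every fibre is a single point.
\end{proof}

Let $\widehat T:=H/\Lambda$ and $T:=G/\R_+V$. The exponential induces a homeomorphism $F_0:\widehat T\to T$, and we orient the tori so that $\deg(F_0)=1$. By \eqref{equiv} and Proposition~\ref{local}~(i), $f$ induces a map $F:\widehat T\to T$. As in \cite{Es}, the homotopy
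$$f_\lambda(x):=\lambda f(x)+(1-\lambda)e^x\qquad(0\le\lambda\le1)$$
takes values in $G$, because on each simplex it stays in a convex set $e^pB$. It satisfies $f_\lambda(x+u)=e^uf_\lambda(x)$ for $u\in\Lambda$. So it descends to the tori, and $\deg(F)=1$.

By Proposition~\ref{local}~(ii) and (iii), $F$ is injective on each closed simplex. On $\R_+\times\overline\Delta_\mu$, compute the Jacobians of $(c,x)\mapsto cf(x)$ and $(c,x)\mapsto ce^x$ using the basis $b_{\sigma(1)},\dots,b_{\sigma(d)}$ of $H$. They are positive multiples of the two determinants in Proposition~\ref{local}~(ii). Hence $F$ preserves orientation on each simplex. The image of the $(d-1)$-skeleton has measure zero and is closed, so Lemma~\ref{homeo} shows that $F$ is a homeomorphism.

Let $\Lambda_0:=\{u\in H\mid e^u=1\}$. The group $V=\Lambda/\Lambda_0$ acts freely on $H/\Lambda_0$ and on $G/\R_+$. The map $H/\Lambda_0\to G/\R_+$ induced by $f$ is $V$-equivariant and bijective on orbits, so it is bijective. Together with \eqref{equiv}, this proves that the $C_\mu$ with $p\in\mathcal P$ give a true fundamental domain, and that the $V$-translates of their closures form a fan.

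\subsection{The total index}

Put
$$\psi(a)=\psi_M(a):=\frac1{\covol(M)\,\delta(a)^n}\qquad(a\in G^1).$$

\begin{lemma}\label{integral}
We have $\psi(a)\le\sqrt D$ for all $a\in G^1$, and
$$\int_{G^1/V}\psi(a)\,da\ \asymp\ [E(k):V]\,Z(M).$$
\end{lemma}

\begin{proof}
The lattice $L_a:=\covol(M)^{1/n}aM^\vee$ has covolume $1$. If $\lambda_1\le\dots\le\lambda_n$ are its successive minima, then $\psi(a)=\lambda_1^{-n}$. For $0\ne\xi\in M^\vee$, let $\gb_\xi$ be the integral ideal $\xi M\gd$, and let $x=\covol(M)^{1/n}a\xi\in L_a$. By the inequality of the means,
\begin{equation}\label{amgm}
\Nm\gb_\xi/\sqrt D=|\Nm x|\le(|x|/\sqrt n)^n .
\end{equation}
Since $\Nm\gb_\xi\ge1$, we get $\psi(a)\le\sqrt D$. Minkowski's theorem gives $\lambda_1\le\sqrt n$. So by \eqref{amgm}, the minimum in \eqref{delta} is attained at some $\xi$ with $\Nm\gb_\xi\le\sqrt D$.

For an integral ideal $\gb\sim M\gd$, the $\xi$ with $\gb_\xi=\gb$ form $[E(k):V]$ orbits under $V$. For $\xi\in k^*$ put
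\begin{equation}\label{axi}
a_\xi:=|\Nm\xi|^{-1/n}\big(|\xi^{(j)}|\big)_j\in G^1,\qquad\text{so that}\qquad|a\xi|=|\Nm\xi|^{1/n}|aa_\xi|.
\end{equation}
Unfolding each orbit and translating by $a_\xi$, we find for any measurable $\phi\ge0$ that
\begin{equation}\label{unfold}
\int_{G^1/V}\sum_{\gb_\xi=\gb}\phi\big(\covol(M)|a\xi|^n\big)\,da=[E(k):V]\int_{G^1}\phi\Big(\frac{\Nm\gb}{\sqrt D}\,|a|^n\Big)\,da .
\end{equation}
Take $\phi(y)=1/y$ and sum over $\Nm\gb\le\sqrt D$. The integral $\int_{G^1}|a|^{-n}da$ is finite, because $|a|\ge\exp\big(\max_j\big|\log|a^{(j)}|\big|/n\big)$ on $G^1$. This gives the upper bound.

For the lower bound, take $\phi(y)=1/y$ for $y\le(2\sqrt n)^n$ and $\phi(y)=0$ otherwise. If $\Nm\gb\le\sqrt D$, the neighborhood $|a|\le2\sqrt n$ of $1$ contributes $\gg[E(k):V]\sqrt D/\Nm\gb$ to the right-hand side of \eqref{unfold}. So it suffices to show that
\begin{equation}\label{short}
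\sum_{x\in L_a,\ 0<|x|\le2\sqrt n}|x|^{-n}\ \ll\ \lambda_1^{-n}.
\end{equation}
The number of $x\in L_a$ with $|x|\le\rho$ is $\ll\prod_i(1+\rho/\lambda_i)$ \cite{BHW}. Hadamard's inequality gives $\lambda_n\ge1$, so this number is $\ll(\rho/\lambda_1)^{n-1}$ for $\lambda_1\le\rho\le4\sqrt n$. Splitting into dyadic shells, the sum in \eqref{short} is $\ll\sum_{j\ge0}2^{j(n-1)}(2^j\lambda_1)^{-n}\ll\lambda_1^{-n}$.
\end{proof}

For $x,x'\in H$ we have $\delta(e^x)\le e^{\|x-x'\|}\delta(e^{x'})$. So if $x\in\Delta_\mu$, then $\ell_{p_{t,\mu}}\ll\delta(e^x)^{-1}$ for every $t$. By Proposition~\ref{local}~(i), the vectors $e^{-p}f(p_{t,\mu})$ are bounded. Hence
\begin{equation}\label{oneindex}
\ind_M(C_\mu)=\frac{|\det(v_{0,\mu},\dots,v_{d,\mu})|}{\covol(M)}\ll\frac{\prod_t\ell_{p_{t,\mu}}}{\covol(M)}\ll\psi(e^x)\le\sqrt D .
\end{equation}
By Lemma~\ref{thick}, $\vol(\Delta_\mu)\gg1$. Integrating \eqref{oneindex} over $\Delta_\mu$ and summing over $\mu\in\mathcal P\times S_d$, we obtain
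$$\sum_\mu\ind_M(C_\mu)\ll\int_{G^1/V}\psi(a)\,da\ll[E(k):V]\,Z(M).$$
This proves Theorem~\ref{Main}~(i).

\subsection{Subdividing a cone of large index}

For part (ii) we must cut a cone of index $m$ into $\ll_\epsilon m^{1+\epsilon}$ unimodular cones. The bounds of \cite{BG} and \cite{vT} are too large for this purpose, so we prove what we need. Like Barvinok \cite{Bar}, we use a lattice vector that is short with respect to the generators. To avoid signs, we insert a whole string of points parallel to it.

\begin{lemma}\label{step}
For every $s>1$ there is a number $m_0=m_0(n,s)$ with the following property. Let $L\supset\Z^n$ be a lattice with $[L:\Z^n]>m_0$. Then some face $\Phi$ of the positive orthant has a triangulation by simplicial cones $\Phi_1,\Phi_2,\dots$ with generators in $L$, which subdivides no proper face of $\Phi$ and satisfies
$$\sum_\nu|\det\Phi_\nu|^s\le\tfrac12 .$$
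Here $\det\Phi_\nu$ is the determinant of the generators of $\Phi_\nu$ with respect to the standard basis vectors $e_i$ that generate $\Phi$.
\end{lemma}

\begin{proof}
\emph{Step 1}. We show that for each nonzero rational subspace $W\subset\R^n$ there is $\rho(W)>0$ such that the conclusion holds whenever $L\cap W$ has covering radius at most $\rho(W)$ in $W$.

Choose $z\in W\cap\Z^n$ whose support $S$ contains the support of every vector of $W$. Write $z=z^+-z^-$, where $z^\pm$ have nonnegative coordinates and disjoint supports $S_\pm$. Changing the sign of $z$, we may assume $S_+\ne\varnothing$. Let $\Phi$ be generated by the $e_i$ with $i\in S$. Let $J\ge3$ be a large integer, and let $w\in W$ be close to $z/J$. We write $\Phi[i;x]$ for the cone obtained from $\Phi$ by putting $x$ in the place of $e_i$, and similarly $\Phi[i,j;x,y]$.

If $S_-=\varnothing$, then $w$ is interior to $\Phi$. We take the star subdivision, whose cones $\Phi[i;w]$ $(i\in S)$ have determinants $w_i$.

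If $S_-\ne\varnothing$, put $x_t:=z^+-tw$ for $1\le t\le J-1$. When $w=z/J$ we have $x_t=(1-t/J)z^++(t/J)z^-$. So the $x_t$ are interior to $\Phi$ for $w$ close to $z/J$. We take the following cones.
$$
\begin{array}{lll}
\text{cone}&\text{range}&\text{determinant}\\[2pt]
\Phi[j;x_1]&j\in S_-&|w_j|\\
\Phi[i,j;x_t,x_{t+1}]\quad&i\in S_+,\ j\in S_-,\ 1\le t\le J-2\quad&z_i|w_j|\\
\Phi[i;x_{J-1}]&i\in S_+&z_i-(J-1)w_i
\end{array}
$$
All these determinants are positive. To see that the cones triangulate $\Phi$, we first realize the same list with auxiliary vectors $x_t'$. Star subdivide $\Phi$ at an interior vector $x_1'$. Then star subdivide at a vector $x_{J-1}'$ interior to the face generated by $x_1'$ and the $e_j$ with $j\in S_-$. Finally, subdivide the face generated by $x_1'$ and $x'_{J-1}$ by consecutive vectors $x_2',\dots,x_{J-2}'$. The result is a triangulation of $\Phi$ given by the above list with $x_t'$ in place of $x_t$, and its determinants are positive.

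Consider the map that is linear on each of these auxiliary cones, fixes the $e_i$, and sends $x_t'$ to $x_t$. It maps $\Phi$ into itself and fixes $\partial\Phi$, so it extends by the identity to $\R^S$. The induced self-map of the sphere $(\R^S\smallsetminus\{0\})/\R_+$ is homotopic to the identity, as $\Phi\smallsetminus\{0\}$ is convex. It is injective and orientation-preserving on each simplex. By Lemma~\ref{homeo} it is a homeomorphism, and so the listed cones triangulate $\Phi$.

In both cases there are at most $n^2J$ cones, and for $w=z/J$ each has determinant at most $\max_i|z_i|^2/J$. Since $s>1$, we can fix $J$ so that the sum of the $s$-th powers is at most $1/4$. By continuity there is $\rho(W)>0$ such that the construction works, with sum at most $1/2$, for all $w\in W$ within $\rho(W)$ of $z/J$. If $w\in L$, all generators lie in $L$. This completes Step 1.

\emph{Step 2}. We find a suitable $W$. The dual lattice $L^*$ is a sublattice of $\Z^n$ of index $m:=[L:\Z^n]$. For $j=1,\dots,n$, let $\xi_j$ be a shortest vector of $L^*$ outside the span of $\xi_1,\dots,\xi_{j-1}$, and let $\nu_j$ be its length. Put $\nu_0:=1$. Then $\nu_0\le\nu_1\le\dots\le\nu_n$, and $\nu_n\ge m^{1/n}$.

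For $0\le j<n$, let $W_j$ be the orthogonal complement of $\xi_1,\dots,\xi_j$. The dual of $L\cap W_j$ is the projection of $L^*$ to $W_j$. Suppose $\xi\in L^*$ has nonzero projection. After subtracting an integral combination of $\xi_1,\dots,\xi_j$, its component orthogonal to $W_j$ has length at most $n\nu_j$, while its own length is at least $\nu_{j+1}$. So its projection has length at least $\nu_{j+1}-n\nu_j$. If this number is positive, \eqref{transfer} shows that $L\cap W_j$ has covering radius at most $n/(\nu_{j+1}-n\nu_j)$.

Define $K_0:=1$ and $K_{j+1}:=nK_j+n/\min_W\rho(W)$, where $W$ runs over the finitely many orthogonal complements of $j$ independent vectors of $\Z^n$ of length at most $K_j$. Put $m_0:=K_n^n$. If $m>m_0$, then $\nu_n>K_n$, so there is a least $j\ge0$ with $\nu_{j+1}>K_{j+1}$. Then $\nu_j\le K_j$, and the covering radius of $L\cap W_j$ is at most $\rho(W_j)$.
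\end{proof}

\subsection{End of the proof}

Put $s:=1+2\epsilon$. We refine the fan formed by the $\varepsilon\overline C_\mu$ in two stages. We always pass to primitive generators in $M$, which can only lower indices. By Proposition~\ref{local}~(iii), no cone of a refinement contains two distinct $V$-translates of a nonzero face. So we can triangulate a face without subdividing its boundary, do the same to all its $V$-translates, and extend by joins to the cones containing them. The result is again a $V$-invariant fan.

In the first stage, as long as some $n$-dimensional cone has index greater than $m_0(n,s)$, we identify its generators with $e_1,\dots,e_n$ and $M$ with $L$, and apply Lemma~\ref{step}. Each $n$-dimensional cone $C$ containing $\Phi$ is replaced by cones of indices at most $\ind_M(C)|\det\Phi_\nu|$. These are smaller than $\ind_M(C)$, so the process terminates. The sum of $\ind_M(C)^s$ over the $V$-orbits of $n$-dimensional cones never increases. By \eqref{oneindex} and part (i), the number of orbits at the end of this stage is at most
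$$\sum_\mu\ind_M(C_\mu)^s\ \ll_\epsilon\ D^\epsilon\sum_\mu\ind_M(C_\mu)\ \ll\ D^\epsilon\,[E(k):V]\,Z(M).$$

The second stage is the usual toric resolution \cite[\S2.6]{Fu}. A cone with generators $v_t$ and index greater than $1$ contains a nonzero point $\sum_ty_tv_t\in M$ with $0\le y_t<1$. Star subdivision at the $V$-translates of this point replaces each affected cone by at most $n$ cones of smaller index. So each cone left by the first stage ends up divided into at most $n^{m_0}$ unimodular cones.

It remains to distribute the boundary faces, which we do by Colmez's perturbation device \cite{Co2}. For each $\mu$ choose $y=\sum_ty_tv_{t,\mu}$, with $y_t>0$ if $0\in\R_{t,\mu}$ and $y_t<0$ otherwise, lying on no hyperplane spanned by a facet of the subdivision of $\overline C_\mu$. Then $x\in C_\mu$ if and only if $x+\lambda y$ is interior to $\overline C_\mu$ for all small $\lambda>0$. In that case $x+\lambda y$ is interior to exactly one cone of the subdivision for all small $\lambda>0$, and we assign $x$ to that cone. This partitions $C_\mu$ into unimodular cones of the form fixed in the Introduction, and proves Theorem~\ref{Main}~(ii). \qed

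\section{Proof of Theorem~\ref{Lower}}

We use only one consequence of \eqref{signed}: the $V$-translates of the cones cover $G$ up to a null set. So the theorem also holds with arbitrary weights $w_i$, and with additional cones of lower dimension. In the coordinates $x=ca$, with $c>0$ and $a\in G^1$, Lebesgue measure on $G$ is $\sqrt n\,c^{n-1}dc\,da$.

\subsection{Acute cones}

The idea, familiar from the study of indecomposable integers, is that an element of $M^\vee$ whose trace pairing with a generator is positive pairs with it to at least $1$.

Let $\mathcal D=\{(C_i,w_i)\}$ be a signed domain with generators in $M$ and apertures at most $\theta<\pi/2$. Put $\kappa:=(\pi/2-\theta)/2$. Let $\Omega$ be the set of $x\in G$ with $|\arg x^{(j)}|\le\kappa$ at every complex place. For $a\in G^1$ define
$$\tau(a):=\max_{\xi\in M^\vee,\ a\xi\in\Omega}\frac1{\sqrt n\,|a\xi|},\qquad\qquad\psi^+_M(a):=\max_{\xi\in M^\vee\cap G}\frac1{\covol(M)|a\xi|^n}.$$
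Both functions are $V$-invariant.

Suppose $a\in\varepsilon C_i$, let $v_0,\dots,v_d\in M$ be the generators of $\varepsilon C_i$, and let $\xi$ attain the maximum defining $\tau(a)$. Each $\xi v_t=(a\xi)(v_t/a)$ is positive at the real places. At the complex places its argument is at most $\kappa+\theta<\pi/2$ in absolute value. So the integer $\Tr(\xi v_t)$ is at least $1$. If $0<c\le\tau(a)$ and $ca=\sum_ty_tv_t$, then $y_t\ge0$ and
$$\sum_ty_t\le\Tr(\xi ca)\le c\sqrt n\,|a\xi|\le1 .$$
Thus $ca\in\varepsilon\Pi_i$, where $\Pi_i$ is the convex hull of $0$ and the generators of $C_i$. We have $\vol(\Pi_i)=\covol(M)\ind_M(C_i)/n!$, and $V$ preserves volume. Therefore
$$\covol(M)\,\Ind_M(\mathcal D)\ \gg\ \int_{G^1/V}\tau(a)^n\,da .$$

Let $U\subset G^1$ be the compact group of points all of whose coordinates have modulus $1$. For $\xi\in M^\vee\cap G$ and $\omega\in U$ we have $|a\omega\xi|=|a\xi|$, and $a\omega\xi\in\Omega$ for a proportion $(\kappa/\pi)^{r_2}$ of all $\omega$. Averaging the last integral over translations by $U$ gives
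\begin{equation}\label{plus}
\Ind_M(\mathcal D)\ \gg_\theta\ \int_{G^1/V}\psi^+_M(a)\,da .
\end{equation}

Now let $\xi$ attain the minimum in \eqref{delta}, and let $\beta$ have the same signs as $\xi$. Then $\xi/\beta\in(\beta M)^\vee\cap G$. With $a_\beta$ as in \eqref{axi},
$$\covol(\beta M)\,|aa_\beta\,\xi/\beta|^n=\covol(M)\,|a\xi|^n .$$
Hence $\psi_M(a)\le\sum_\beta\psi^+_{\beta M}(aa_\beta)$. We integrate this over $G^1/V$, apply \eqref{plus} to each $\mathcal D_\beta$, and use Lemma~\ref{integral}. This proves part (i).

\subsection{Cones of arbitrary aperture}

Let $C$ be a cone with generators $v_t\in M$, index $m$ and aperture $\theta$, and put $\gamma:=\cos(\theta/2)$. By \eqref{volume}, it suffices to prove
\begin{equation}\label{conevolume}
\vol(C\cap G^1)\ \ll\ \big(\log(Dm/\gamma)\big)^r .
\end{equation}
The logarithm exceeds $1$, since $D\ge3$.

Let $Y$ be the set of points $x=\sum_ty_tv_t$ with all $y_t\ge0$ and $1/2\le\max_ty_t\le1$. It meets each ray of $C$ in a segment whose endpoints differ by a factor $2$. So the Haar measure of a set of rays of $C$ is a constant times the integral of $1/\Nm x$ over the corresponding part of $Y$. Projecting onto the bisector of the sector at each complex place, we get
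\begin{equation}\label{sector}
|x^{(j)}|\ge\gamma\,y_t\,|v_t^{(j)}|\qquad\text{for all $j$ and $t$}.
\end{equation}
Since $\Nm v_t\ge\Nm M$, it follows that $\Nm x\ge(\gamma/2)^n\Nm M$ on $Y$.

Put $A:=m\sqrt D/\gamma^n$. The rays on which $\min_ty_t\le A^{-1}\max_ty_t$ meet $Y$ in a set of volume at most $nA^{-1}m\,\Nm M\sqrt D$. Hence their Haar measure is $\ll1$.

Each remaining ray contains a point $x$ with $1/A\le y_t\le1$ for all $t$. By \eqref{sector},
$$\frac\gamma A\,\max_t|v_t^{(j)}|\ \le\ |x^{(j)}|\ \le\ n\max_t|v_t^{(j)}|\qquad\text{for all $j$}.$$
So for the points $a=x/(\Nm x)^{1/n}$ of $G^1$ on these rays, each $\log|a^{(j)}|$ lies in a fixed interval of length $2\log(nA/\gamma)$. Such points have Haar measure $\ll\big(\log(nA/\gamma)\big)^r$. Since $\log(nA/\gamma)\ll\log(Dm/\gamma)$, this proves \eqref{conevolume} and part (ii). \qed

\end{document}
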